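\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qlb}{\bar{\Q}_\ell}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\bar{\mathcal A}}
\newcommand{\cF}{\mathcal F}
\newcommand{\n}{\mathfrak n}
\newcommand{\RPsi}{\mathrm R\Psi}
\newcommand{\RInv}{\mathrm{RInv}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\w}{\mathrm w}

\title{A short proof of the Kottwitz conjecture at the boundary}
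\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stroh computed the restriction to the boundary of the nearby cycles of the intersection complex of a Siegel variety with parahoric level. We give a short proof of his formula. We establish it first over $\Q$, by a recursion in the Grothendieck group, and then specialize it to characteristic $p$ by means of one vanishing lemma.

\medskip
\noindent\textsc{R\'esum\'e.} Stroh a calcul\'e la restriction au bord des cycles proches du complexe d'intersection d'une vari\'et\'e de Siegel de niveau parahorique. Nous donnons une preuve courte de sa formule: elle s'obtient sur $\Q$ par r\'ecurrence, puis se sp\'ecialise gr\^ace \`a un lemme d'annulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The factor at $p$ of the $L$-function of a Shimura variety is computed by summing traces of Frobenius over the points of a reduction modulo $p$. For proper PEL varieties of type A or C with good reduction, the traces are those of a local system, and Kottwitz evaluated the sum \cite{Ko}.

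If the variety is not proper, the local system is replaced by the intersection complex of the minimal compactification. At primes of good reduction, Morel \cite{Mo1} wrote the restriction of this complex to each boundary stratum as an alternating sum of automorphic local systems. If instead the reduction is bad, of parahoric type, one needs the semisimple trace of Frobenius on nearby cycles. Kottwitz conjectured that it is given by a Bernstein function, and Haines and Ng\^o proved this \cite{HN}.

Stroh \cite{St3} treated both difficulties together for a Siegel variety $\A_V$ with parahoric level. Let $j$ be its embedding in the minimal compactification, $i_{V'}$ the embedding of a boundary stratum $\A_{V'}$, and $\cF_V(R)$ an automorphic local system. His main theorem \cite[Th.~9.2]{St3} is an equality of virtual complexes
\[
i_{V'}^*\,j_{!*}\,\RPsi_{\A_V}\cF_V(R)=\sum_{V^\bullet}(-1)^{\sharp V^\bullet}\,\RPsi_{\A_{V'}}\cF_{V'}\bigl(E(V^\bullet)\bigr),
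\]
where $V^\bullet$ runs through classes of isotropic flags and the $E(V^\bullet)$ are explicit virtual representations. We reprove it as Theorem~\ref{main}, for every genus, parahoric type, coefficient system and boundary stratum. Remark~\ref{sign} corrects a sign in the printed definition of $E(V^\bullet)$.

Stroh applies Morel's weight truncation on the special fibre. Nearby cycles are not pure, so he first decomposes them into intersection complexes of Kottwitz--Rapoport strata \cite{GH}. He then determines how these strata meet the boundary, extends Pink's theorem to each of them, and reassembles the pieces by comparing multiplicities in different genera. Lan and Stroh later generalized and improved the results on nearby cycles \cite{LS1,LS2}, and extended Pink's and Morel's formulas to well-positioned subschemes of integral models \cite{LS3}. To our knowledge, the existing treatments of the formula all perform the weight truncation in characteristic $p$.

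Here we truncate before taking nearby cycles. Over $\Q$ the local system is pure, and a recursion of a few lines (Section~\ref{s:weights}) deduces Morel's formula from Pink's theorem in its original form (Section~\ref{s:pink}). The intersection complex is then a virtual sum of extensions by zero of local systems on the strata. It remains to show that $\RPsi$ commutes with extension by zero from \emph{every} stratum. This follows from Abhyankar's lemma and smooth base change, once one observes that each stratum is the base of an abelian scheme lying in a toroidal compactification (Section~\ref{s:psi}).

The nearby cycles are thus never decomposed. The argument does not involve Kottwitz--Rapoport strata, multiplicities, Pink's theorem in characteristic $p$, compactified Kuga--Sato varieties or Morel's t-structure. Besides standard \'etale cohomology, its inputs are the construction of the compactifications, Pink's theorem over $\Q$ and Gabber's purity theorem. No result of \cite{St3} is assumed.

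\section{Intermediate extension and weights}\label{s:weights}

Throughout the paper, sheaves have coefficients in $\Qlb$ unless stated otherwise, and $f_*,f_!,f^*,f^!$ are derived functors. This section does not involve Siegel varieties.

Let $X$ be a separated scheme of finite type over $\Q$. Let $D^b_m(X)$ be Huber's category of complexes that extend to mixed complexes on a model of $X$ over some $\Z[1/N]$; see \cite{Hu} or \cite[\S2]{Mo2}. It has the six operations and a perverse t-structure whose heart has objects of finite length. Two sheaves in it that are isomorphic on $X$ are isomorphic in $D^b_m(X)$ \cite[1.3]{Hu}. The following results of \cite[\S5]{BBD} hold in this category \cite[\S3]{Hu}.
\begin{itemize}
\item[(W1)] Simple perverse sheaves are pure. The intermediate extension of a pure perverse sheaf is pure of the same weight.
\item[(W2)] For an immersion $i$, the functor $i^*$ preserves weights $\le b$ and $i^!$ preserves weights $\ge b$.
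\item[(W3)] If $K$ has weights $\le b$ (resp.\ $\ge b$), the simple constituents of ${}^p\mathcal H^kK$ have weights $\le b+k$ (resp.\ $\ge b+k$).
\end{itemize}
The Grothendieck group $K^0(X)$ of $D^b_m(X)$ is free on the simple perverse sheaves, so it is graded by weight. Write $\w_{\le b}$ and $\w_{>b}$ for the corresponding projections.

Let $X$ be given a finite stratification by locally closed subschemes $i_S:S\hookrightarrow X$, and let $j:U\hookrightarrow X$ be an open stratum.

\begin{lemma}\label{recursion}
Let $P$ be a perverse sheaf on $U$, pure of weight $b$, and let $K=j_{!*}P$. For a stratum $S\ne U$, put $t_S=\sum_{T\neq S}[i_S^*\,i_{T*}\,i_T^!K]$. Then
\[
[i_S^*K]=\w_{\le b}\,t_S\qquad\text{and}\qquad[i_S^!K]=-\w_{>b}\,t_S\qquad\text{in }K^0(S).
\]
\end{lemma}

\begin{proof}
The localization triangles give $[K]=\sum_T[i_{T*}i_T^!K]$. Applying $i_S^*$, we get
\[
t_S=[i_S^*K]-[i_S^!K].
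\]
As $K$ is an intermediate extension, $i_S^*K$ lies in perverse degrees $<0$ and $i_S^!K$ in perverse degrees $>0$ \cite[1.4.24]{BBD}. By (W1)--(W3), the first class has weights $<b$ and the second has weights $>b$.
\end{proof}

\begin{remark}
This is the argument that computes Kazhdan--Lusztig polynomials from purity \cite{KL}. It replaces Morel's alternating formula \cite[3.3.5]{Mo1}. The use of weights at the Baily--Borel boundary goes back to Looijenga and Rapoport \cite{LR}.
\end{remark}

\section{Siegel varieties and their compactifications}

\subsection{Siegel varieties}
Fix distinct primes $p$ and $\ell$, and an integer $n\ge3$ prime to $p$. Let $V$ be a unimodular symplectic lattice of rank $2g$. Let $\mathbb V^\bullet$ be a flag in $V/pV$ consisting of isotropic subspaces of dimensions $d_1<\dots<d_s$ and their orthogonals. The scheme $\A_V$ over $\Z[1/n]$ classifies principally polarized abelian schemes $A$ of dimension $g$, with a symplectic similitude $A[n]\simeq V/nV$ and a chain of isotropic finite flat subgroups of $A[p]$ of ranks $p^{d_1},\dots,p^{d_s}$. It is normal and flat \cite[3.1.7.1]{St1}, and its generic fibre is smooth of dimension $d_V=g(g+1)/2$.

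Let $M$ be a quotient of two nested direct summands of $V$. Then $\mathbb V^\bullet$ induces a flag in $M/pM$. Let $\Gamma(M)\subset\GL(M)$ be the group of elements that preserve this flag and are trivial modulo $n$. It is torsion-free because $n\geq 3$. Put $\Gamma_V=\Gamma(V)\cap\Sp(V)$ and $G=\GSp(V\otimes\Q)$.

Let $\mathfrak C_V$ be the set of isotropic direct summands of $V$. For $V'\in\mathfrak C_V$, write $\A_{V'}$, $d_{V'}$, $G_{V'}$ and $\Gamma^h_{V'}$ for the analogues of $\A_V$, $d_V$, $G$ and $\Gamma_V$ attached to $V'^\perp/V'$ with its induced flag. If $V'$ is Lagrangian, $G_{V'}$ is the group $\Gm$ of similitude factors and $\A_{V'}=\operatorname{Spec}\Z[1/n,\zeta_n]$.

\subsection{The minimal compactification}
Let $j:\A_V\hookrightarrow\A_V^*$ be the minimal compactification over $\Z[1/n]$ \cite[Th.~3.9]{St2}. Its strata are the $i_{V'}:\A_{V'}\hookrightarrow\A_V^*$ for $V'\in\mathfrak C_V/\Gamma_V$, with $i_0=j$. We need their closures only in characteristic zero \cite[7.6, 12.3]{Pi1}.
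\begin{itemize}
\item[(M)] Over $\Q$, each $i_{V''}$ extends to a finite morphism $\nu:\A_{V''}^*\to\A_V^*$. For $V'\supset V''$, the restriction of $\nu$ to the stratum indexed by $V'/V''$ is $i_{V'}$.
\end{itemize}

\subsection{Toroidal compactifications}
Fix a smooth projective admissible cone decomposition. It defines a toroidal compactification $\Ab_V$, stratified by classes of cones, with a proper morphism $\pi:\Ab_V\to\A_V^*$. We use two features of the construction (\cite[\S3.1.8, Th.~3.2.7.1]{St1} and \cite[\S1.2, Th.~3.9]{St2}; see also the summary in \cite[Prop.~2.2]{LS1}).
\begin{itemize}
\item[(T1)] Every point of $\Ab_V$ has an \'etale neighbourhood $W$ with an \'etale morphism $W\to B\times\Aff^m$, where $B$ is normal, flat and of finite type over $\Z[1/n]$. On $W$, each stratum of $\Ab_V$ is a union of \emph{coordinate strata}, that is, of loci where a given set of coordinates of $\Aff^m$ vanishes and the others are invertible.
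\item[(T2)] For each $V'\in\mathfrak C_V$ there is a stratum $T$ of $\Ab_V$ that $\pi$ makes into an abelian scheme over $\A_{V'}$.
\end{itemize}
Indeed, the charts at $V'$ are relative torus embeddings over an abelian scheme $\mathcal B_{V'}\to\A_{V'}$, and the stratum of a cone of maximal dimension is $\mathcal B_{V'}$ itself. For $V'=0$ one takes $T=\A_V$.

\subsection{Coefficient systems}
An algebraic representation $R$ of $G_{V'}$ defines a lisse sheaf $\cF_{V'}(R)$ on $\A_{V'}[1/\ell]$. The standard representation gives the Tate module, and the similitude character gives $\Qlb(1)$. The functor $\cF_{V'}$ is exact, so it extends to the bounded derived category $D^b(G_{V'})$ of representations and to its Grothendieck group $K^0(G_{V'})$. On $\A_V$ we denote it by $\cF_V$.

We say that $R$ has \emph{weight} $c$ if the homothety of ratio $\lambda$, whose similitude factor is $\lambda^2$, acts by $\lambda^c$. Then $\cF_{V'}(R)$ is pointwise pure of weight $-c$ \cite[5.6.6]{Pi2}. On the generic fibre, which is smooth, it follows that
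\begin{equation}\label{weight}
\cF_{V'}(R)[d_{V'}]\ \text{ is perverse and pure of weight }\ d_{V'}-c.
\end{equation}

\section{Nearby cycles and extension by zero}\label{s:psi}

In this section all schemes are over $\Z_p$. The functor $\RPsi$ takes complexes on the generic fibre to complexes on the geometric special fibre with a compatible action of $\mathrm{Gal}(\bar\Q_p/\Q_p)$. We apply it to a sheaf on the whole scheme by first restricting to the generic fibre. It commutes with proper direct images and smooth inverse images \cite[XIII]{SGA7}. It is perverse t-exact and commutes with duality \cite[\S4]{Il}.

\begin{lemma}\label{local}
Let $B$ be normal, flat and of finite type over $\Z_p$, and let $W\to B\times\Aff^m$ be \'etale. Let $u:U\hookrightarrow W$ be the locus where the coordinates $t_1,\dots,t_m$ are invertible, and let $L$ be a lisse sheaf on $U$. Then $\RPsi(u_!L)$ vanishes outside $U$.
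\end{lemma}

\begin{proof}
By choosing a lattice and reducing it, we may assume that $L$ is a locally constant sheaf of finite $\F_\ell$-vector spaces. Let $x$ be a geometric point of the special fibre outside $U$. Absorbing into $B$ the coordinates that are invertible at $x$, we may assume that $m\ge1$ and that all the $t_i$ vanish at $x$.

Suppose first that $L=\F_\ell$. Let $q:W\to B\times\Aff^{m-1}$ forget $t_m$, and let $D\subset W$ be the locus $t_m=0$. Let $M$ be the sheaf on $B\times\Aff^{m-1}$ obtained by extending $\F_\ell$ by zero from the locus where $t_1\cdots t_{m-1}$ is invertible. There is an exact sequence
\[
0\longrightarrow u_!\F_\ell\longrightarrow q^*M\longrightarrow(q^*M)|_D\longrightarrow0 .
\]
Both $q$ and $q|_D$ are smooth. So in
\[
\RPsi(M)_{q(x)}\longrightarrow\RPsi(q^*M)_x\longrightarrow\RPsi\bigl((q^*M)|_D\bigr)_x
\]
the first arrow and the composite are isomorphisms. Hence so is the second arrow, and $\RPsi(u_!\F_\ell)_x=0$.

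For general $L$ we use the relative Abhyankar lemma \cite[XIII, 5.5]{SGA1}. It concerns a finite \'etale cover of $U$ that is tamely ramified over the generic points of $B$. It says that, after $W$ is replaced by an \'etale neighbourhood of $x$, this cover is trivialized by
\[
\kappa:W'=W[t_1^{1/N},\dots,t_m^{1/N}]\longrightarrow W
\]
for some $N$ prime to $p$. Tameness is automatic here, since the generic points of $B$ have characteristic zero. We may therefore assume that $\kappa^*L$ is constant on $u':\kappa^{-1}(U)\hookrightarrow W'$, and also that the group $\Delta=\mu_N^m$ is constant on $W$.

The roots $t_i^{1/N}$ make $W'$ \'etale over $B\times\Aff^m$. By the constant case and the finiteness of $\kappa$, the sheaf $C=\kappa_*u'_!\kappa^*L$ satisfies $\RPsi(C)_x=0$. The stalks of $C$ are zero outside $U$, and on $U$ they are the $\Delta$-modules induced from the stalks of $L$. Hence $u_!L=\mathrm R\Gamma(\Delta,C)$, and
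\[
\RPsi(u_!L)_x=\mathrm R\Gamma\bigl(\Delta,\RPsi(C)_x\bigr)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{shriek}
For every $V'\in\mathfrak C_V$ and every lisse sheaf $L$ on the $\Z_p$-scheme $\A_{V'}$, we have
\[
\RPsi_{\A_V^*}(i_{V'!}L)=i_{V'!}\,\RPsi_{\A_{V'}}(L).
\]
\end{proposition}

\begin{proof}
The two sides agree on an open subscheme in which $\A_{V'}$ is closed. So it suffices to show that the left side vanishes outside $\A_{V'}$.

Take $I:T\hookrightarrow\Ab_V$ as in (T2), and let $f:T\to\A_{V'}$ be the restriction of $\pi$. The zero section makes $L$ a direct summand of $f_*f^*L$. Since $f$ and $\pi$ are proper, $\RPsi(i_{V'!}L)$ is a direct summand of
\[
\RPsi(i_{V'!}f_*f^*L)=\pi_*\RPsi(I_!f^*L).
\]
By proper base change, it is enough to show that $\RPsi(I_!f^*L)$ vanishes outside $T$. On a chart (T1), the sheaf $I_!f^*L$ has a finite filtration whose quotients are extensions by zero of lisse sheaves on coordinate strata lying over $T$. For each such stratum, apply Lemma~\ref{local} to the closed subscheme of $W$ cut out by the coordinates that vanish on it.
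\end{proof}

\begin{corollary}\label{middle}
Let $L$ be a lisse sheaf on the $\Z_p$-scheme $\A_V$, and let $P$ be the perverse sheaf $L[d_V]$ on its generic fibre. Then $\RPsi(j_{!*}P)=j_{!*}\RPsi(P)$, compatibly with the Galois action.
\end{corollary}

\begin{proof}
Let $\iota$ be the closed immersion of the boundary, and put $K=\RPsi(j_{!*}P)$. Apply $\iota^*\RPsi$ to the triangle $j_!P\to j_{!*}P\to\iota_*\iota^*j_{!*}P$. The first term gives zero by Proposition~\ref{shriek}. So $\iota^*K=\RPsi(\iota^*j_{!*}P)$, which lies in perverse degrees $<0$. The same holds for the dual of $P$, and therefore $\iota^!K$ lies in perverse degrees $>0$. These two conditions characterize $j_{!*}\RPsi(P)$, up to unique isomorphism, among the extensions of $\RPsi(P)$ \cite[1.4.24]{BBD}.
\end{proof}

\begin{remark}
For automorphic $L$, the corollary and the case $V'=0$ of the proposition are due to Stroh \cite[\S4]{St3}; see \cite{LS1,LS2} for other integral models. The reliance on the product structure (T1) is theirs. The treatment of tame sheaves follows the case of a smooth base \cite[XIII, 2.1.11]{SGA7}. For the use of finite covers in place of Kuga--Sato varieties, compare \cite{LS2}.
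\end{remark}

\section{Pink's theorem and the generic fibre}\label{s:pink}

In this section all varieties are over $\Q$.

\subsection{Flags}
For $0\ne V'\in\mathfrak C_V$, let $\mathscr C_{V'}$ be the set of flags
\[
V^\bullet=(0=V^{r+1}\subsetneq V^r\subsetneq\dots\subsetneq V^0)
\]
in $\mathfrak C_V$ such that $V^0\in\Gamma_V\cdot V'$, and put $\sharp V^\bullet=r$. We identify the objects attached to $V^0$ and to $V'$ by means of an element of $\Gamma_V$. By convention, $\mathscr C_0$ consists of the empty flag, for which $r=-1$.

The stabilizer $P_{V^\bullet}\subset G$ of a flag has unipotent radical $N_{V^\bullet}$, with Lie algebra $\n_{V^\bullet}$. Its Levi quotient is
\[
L_{V^\bullet}=\prod_{k=0}^r\GL(V^k/V^{k+1})\times G_{V^0}.
\]
Here $G_{V^0}$ acts on the graded pieces of $V^0$ by the similitude factor, and trivially on those of $V/V^{0\perp}$. Put $\Gamma^l_{V^\bullet}=\prod_k\Gamma(V^k/V^{k+1})$.

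\begin{lemma}\label{levi}
The image of $\Gamma_V\cap P_{V^\bullet}$ in $L_{V^\bullet}$ is $\Gamma^l_{V^\bullet}\times\Gamma^h_{V^0}$. For a suitable Levi splitting, this group is contained in $\Gamma_V$.
\end{lemma}

\begin{proof}
The image clearly lies in the product. Consider the filtration of $V$ by the $V^k$ and the $V^{k\perp}$. By the Bruhat decomposition, its reduction modulo $p$ has a symplectic splitting for which every member of $\mathbb V^\bullet$ is graded. Symplectic splittings form a torsor under $N_{V^\bullet}$, and $N_{V^\bullet}(\Z)\to N_{V^\bullet}(\F_p)$ is onto. So this splitting lifts to $\Z$. The block-diagonal lift of an element of the product then preserves $\mathbb V^\bullet$ and is trivial modulo $n$.
\end{proof}

In particular $\Gamma^l_{V^\bullet}$ is the intersection of $\Gamma_V$ with the linear part of this Levi subgroup, as in \cite{St3}.

\subsection{Pink's theorem}
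Write $\RInv$ for the cohomology complex of a group or of a Lie algebra. For $V''\subsetneq V'$ in $\mathfrak C_V$, let $\n_{V'/V''}$ be the Lie algebra of the unipotent radical of the stabilizer of $V'/V''$ in $G_{V''}$. Define
\[
\partial_{V'/V''}:K^0(G_{V''})\to K^0(G_{V'}),\qquad
[M]\mapsto\bigl[\RInv\bigl(\Gamma(V'/V''),\RInv(\n_{V'/V''},M)\bigr)\bigr].
\]

\begin{theorem}[{Pink \cite[5.3.1]{Pi2}}]\label{pink}
For $V'\ne0$ and $\rho\in K^0(G)$, we have $i_{V'}^*\,j_*\,\cF_V(\rho)=\cF_{V'}(\partial_{V'/0}\,\rho)$ in $K^0(\A_{V'})$.
\end{theorem}

At a general level, Pink's strata are quotients of Shimura varieties by finite groups. These groups are trivial when the adelic level group induces a product in the Levi quotient (compare \cite[\S1.2]{Mo1}). That is the case here, because the splitting of Lemma~\ref{levi} serves equally over $\widehat\Z$.

Now let $\A_{V''}$ and $\A_{V'}$ be distinct strata. By (M), the inverse image $\nu^{-1}(\A_{V'})$ is a disjoint union of strata of $\A_{V''}^*$, each mapped isomorphically onto $\A_{V'}$. Base change for $\nu$ and Theorem~\ref{pink} for $\A_{V''}$ give
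\begin{equation}\label{twostrata}
i_{V'}^*\,i_{V''*}\,\cF_{V''}(\rho)=\sum_{V^0}\cF_{V'}(\partial_{V^0/V''}\,\rho)\qquad\bigl(\rho\in K^0(G_{V''})\bigr).
\end{equation}
The sum is over the $V^0\supsetneq V''$ in $\Gamma_V\cdot V'$, with $V^0/V''$ taken modulo $\Gamma^h_{V''}$.

\subsection{The intersection complex}
Fix $a\in\Z$ and $R\in D^b(G)$ such that every $\mathrm H^k(R)$ has weight $a$. For a flag $V^\bullet$ and $0\le k\le r$, let $s_k$ be the central cocharacter of $L_{V^\bullet}$ acting by $\lambda^2$, $\lambda$ and $1$ on the graded pieces of $V^k$, $V^{k\perp}/V^k$ and $V/V^{k\perp}$ respectively. Thus $s_0$ measures the weight of a representation of $G_{V^0}$. Put
\[
\theta_k=a-d_V+d_{V^k}.
\]
For a complex $M$ of representations of $L_{V^\bullet}$, let $M_{a,V^\bullet}$ be the direct summand on which $s_0$ has weights $\ge\theta_0$ and $s_k$ has weights $<\theta_k$ for $1\le k\le r$. Define
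\[
E(V^\bullet)=\bigl[\RInv\bigl(\Gamma^l_{V^\bullet},\RInv(\n_{V^\bullet},R)_{a,V^\bullet}\bigr)\bigr]\in K^0(G_{V^0}).
\]
Define $E^!(V^\bullet)$ in the same way, but with $s_0$ having weights $<\theta_0$. For the empty flag, put $E^!=[R]$.

\begin{remark}\label{sign}
This is Morel's normalization: for $a=0$, the bound $\theta_k$ is minus the codimension of the stratum \cite[Introduction]{Mo1}. The arXiv text of \cite{St3} prints the bound $-\theta_k$ and lists the entries of $s_k$ in the opposite order. This is a slip of sign. For $g=1$ and $R$ trivial, it would discard $\mathrm H^0(\n_{V^\bullet},R)$, which is the stalk of the intersection complex at a cusp.
\end{remark}

\begin{lemma}\label{step}
Let $V^\bullet$ be a nonempty flag, and let $W^\bullet$ be obtained from it by omitting $V^0$. Then $E(V^\bullet)$ and $E^!(V^\bullet)$ are the parts of $\partial_{V^0/V^1}E^!(W^\bullet)$ of weights $\ge\theta_0$ and $<\theta_0$ respectively.
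\end{lemma}

\begin{proof}
For a torsion-free arithmetic group $\Gamma$, the module $\Z$ has a finite resolution by free $\Z[\Gamma]$-modules of finite rank \cite[\S11.1]{BS}. Hence $[\RInv(\Gamma,M)]=\chi(\Gamma)[M]$ as virtual representations of any group whose action commutes with that of $\Gamma$; here $\chi$ is the Euler characteristic. Likewise the Chevalley--Eilenberg complex gives $[\RInv(\n,M)]=e(\n)[M]$, where $e(\n)=\sum_i(-1)^i[\bigwedge^i\n^\vee]$.

Let $\tau$ be the projection onto the part where $s_k$ has weights $<\theta_k$ for $1\le k\le r$. Then $\partial_{V^0/V^1}E^!(W^\bullet)$ is the restriction to $G_{V^0}$ of
\[
\chi\bigl(\Gamma(V^0/V^1)\bigr)\,\chi(\Gamma^l_{W^\bullet})\;e(\n_{V^0/V^1})\;\tau\bigl(e(\n_{W^\bullet})[R]\bigr).
\]
We have $\Gamma^l_{V^\bullet}=\Gamma(V^0/V^1)\times\Gamma^l_{W^\bullet}$ and $\n_{V^\bullet}/\n_{W^\bullet}=\n_{V^0/V^1}$, and $s_1,\dots,s_r$ act trivially on this quotient. So the expression equals $\chi(\Gamma^l_{V^\bullet})\,\tau(e(\n_{V^\bullet})[R])$. Splitting it according to the weights of $s_0$ gives the lemma.
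\end{proof}

If $R$ is a representation, put $\IC(R)=j_{!*}(\cF_V(R)[d_V])[-d_V]$. The first equality below is Morel's formula \cite{Mo1}, here over $\Q$ and at level $\Gamma_V$.

\begin{proposition}\label{generic}
Let $R$ be a representation of weight $a$, and let $V'\ne0$. In $K^0(\A_{V'})$ we have
\begin{align*}
[i_{V'}^*\IC(R)]&=\sum_{V^\bullet\in\mathscr C_{V'}/\Gamma_V}(-1)^{\sharp V^\bullet}\,\cF_{V'}\bigl(E(V^\bullet)\bigr),\\
[i_{V'}^!\IC(R)]&=\sum_{V^\bullet\in\mathscr C_{V'}/\Gamma_V}(-1)^{\sharp V^\bullet+1}\,\cF_{V'}\bigl(E^!(V^\bullet)\bigr).
\end{align*}
\end{proposition}

\begin{proof}
The second formula is trivially true for $V'=0$. We argue by induction on the rank of $V'$. Consider the sum, over the strata other than $\A_{V'}$,
\[
t=\sum_{V''}[i_{V'}^*\,i_{V''*}\,i_{V''}^!\IC(R)].
\]
Only the $V''$ of smaller rank than $V'$ contribute. By the induction hypothesis and \eqref{twostrata},
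\[
t=\sum_{V''}\ \sum_{W^\bullet\in\mathscr C_{V''}/\Gamma_V}\ \sum_{V^0}\ (-1)^{\sharp W^\bullet+1}\,\cF_{V'}\bigl(\partial_{V^0/V''}E^!(W^\bullet)\bigr),
\]
where each $W^\bullet$ is chosen with largest member $V''$, and $V^0$ is as in \eqref{twostrata}. By Lemma~\ref{levi}, the stabilizer of $W^\bullet$ in $\Gamma_V$ acts on $V''^\perp/V''$ through the whole of $\Gamma^h_{V''}$. Appending $V^0$ to $W^\bullet$ is therefore a bijection from the index set of the triple sum onto $\mathscr C_{V'}/\Gamma_V$. The resulting flag has $\sharp V^\bullet=\sharp W^\bullet+1$.

Apply Lemma~\ref{recursion} to $P=\cF_V(R)[d_V]$, which has weight $b=d_V-a$. The shift multiplies all classes by the same sign, so
\[
[i_{V'}^*\IC(R)]=\w_{\le b}\,t,\qquad[i_{V'}^!\IC(R)]=-\w_{>b}\,t.
\]
By \eqref{weight}, a representation of $G_{V'}$ of weight $c$ contributes to $\w_{\le b}$ exactly when $d_{V'}-c\le d_V-a$, that is, when $c\ge\theta_0$. Lemma~\ref{step} now gives both formulas.
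\end{proof}

\section{The formula at the boundary}

For a representation $R$, we abbreviate $j_{!*}(\RPsi\cF_V(R)[d_V])[-d_V]$ to $j_{!*}\RPsi\cF_V(R)$. Every $R\in D^b(G)$ is the direct sum of the $\mathrm H^k(R)[-k]$, and as in \cite{St3} the notation extends to such $R$ by additivity.

\begin{theorem}\label{main}
Let $a\in\Z$, and let $R\in D^b(G)$ be such that every $\mathrm H^k(R)$ has weight $a$. For every boundary stratum $\A_{V'}$, the class of
\[
i_{V'}^*\,j_{!*}\,\RPsi_{\A_V}\bigl(\cF_V(R)\bigr)
\]
is equal to
\[
\sum_{V^\bullet\in\mathscr C_{V'}/\Gamma_V}(-1)^{\sharp V^\bullet}\,\Bigl[\RPsi_{\A_{V'}}\,\cF_{V'}\Bigl(\RInv\bigl(\Gamma^l_{V^\bullet},\RInv(\n_{V^\bullet},R)_{a,V^\bullet}\bigr)\Bigr)\Bigr].
\]
The equality holds in the Grothendieck group of perverse sheaves on $\A_{V'}\otimes\bar\F_p$ with a compatible action of $\mathrm{Gal}(\bar\Q_p/\Q_p)$. For any choice of a lift of Frobenius, it therefore holds in the Grothendieck group of perverse Weil sheaves.
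\end{theorem}

\begin{proof}
By additivity we may assume that $R$ is a representation. Put $\rho_0=[R]$, and for $V''\neq0$ put $\rho_{V''}=\sum_{V^\bullet\in\mathscr C_{V''}/\Gamma_V}(-1)^{\sharp V^\bullet}E(V^\bullet)$. Proposition~\ref{generic} gives
\[
[\IC(R)]=\sum_{V''\in\mathfrak C_V/\Gamma_V}i_{V''!}\,\cF_{V''}(\rho_{V''})
\]
over $\Q$, and hence over $\Q_p$. Each $\cF_{V''}(\rho_{V''})$ is a virtual sum of sheaves that are lisse on the $\Z_p$-scheme $\A_{V''}$. Apply the triangulated functor $\RPsi$, using Corollary~\ref{middle} on the left and Proposition~\ref{shriek} on the right:
\[
[j_{!*}\RPsi_{\A_V}\cF_V(R)]=\sum_{V''\in\mathfrak C_V/\Gamma_V}i_{V''!}\,\RPsi_{\A_{V''}}\cF_{V''}(\rho_{V''}).
\]
Restriction to $\A_{V'}$ leaves only the term $V''=V'$.
\end{proof}

The semisimple trace of Frobenius \cite[\S3.1]{HN} follows as in \cite{St3}. Let $q$ be a power of $p$, and keep the notation $\rho_{V'}$.

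\begin{corollary}
Let $R$ be a representation of weight $a$. For $x\in\A_{V'}(\F_q)$ we have
\[
\mathrm{Tr}^{ss}\bigl(\mathrm{Fr}_x,\RPsi_{\A_V^*}\IC(R)\bigr)=\mathrm{Tr}\bigl(\mathrm{Fr}_x,\cF_{V'}(\rho_{V'})\bigr)\cdot\mathrm{Tr}^{ss}\bigl(\mathrm{Fr}_x,\RPsi_{\A_{V'}}\Qlb\bigr).
\]
\end{corollary}

\begin{proof}
The semisimple trace is additive on complexes with Galois action. If $L$ is lisse on the $\Z_p$-scheme $\A_{V'}$, then $\RPsi(L)=L\otimes\RPsi(\Qlb)$, and inertia acts trivially on the first factor. Now apply Corollary~\ref{middle} and Theorem~\ref{main}.
\end{proof}

By the theorem of Haines and Ng\^o (\cite{HN}; see also \cite{PZ} for general parahoric level), the last factor is $q^{d_{V'}/2}z_{V'}(x)$, where $z_{V'}$ is the Bernstein function of the minuscule coweight of $G_{V'}$ that defines $\A_{V'}$.

\end{document}
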